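\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\CE}{\mathcal E}
\newcommand{\CD}{\mathcal D}
\newcommand{\CT}{\mathcal T}
\newcommand{\CI}{\mathcal I}
\newcommand{\CM}{\mathcal M}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\ini}{{\rm in}}

\begin{document}
\title[Sharp KdV limit for the VPL system]{Sharp range and rate in the KdV limit\\ of the Vlasov-Poisson-Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ion acoustic waves of amplitude $\delta$ and length $\delta^{-1/2}$ in the one-dimensional Vlasov-Poisson-Landau system with Boltzmann electrons and Knudsen number $\varepsilon$. Duan, Yang and Yu justified the Korteweg-de Vries approximation for well-prepared data when $\delta^{5/2}\lesssim\varepsilon\leq\delta^{3/2}$. We remove both the relation between the parameters and the preparation of the data. For every $\varepsilon\in(0,1]$, and for general data of size $\delta$ with six space derivatives and a Gaussian tail, the solution exists on any finite interval of the KdV time. After an initial layer it splits into two KdV-Burgers waves and three diffusion waves, with viscosities proportional to $\varepsilon\delta^{-1/2}$. For data close to a single wave, the error of the KdV approximation is bounded above and below by multiples of $\delta(\delta+\min\{\varepsilon\delta^{-1/2},1\})$. Hence the KdV limit holds if and only if $\varepsilon=o(\delta^{1/2})$. The proof rests on an energy estimate around the local Maxwellian that is uniform in the Knudsen number and in the Debye length.
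\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}
In slab symmetry, colliding ions in a background of thermalized electrons are described by the Vlasov-Poisson-Landau (VPL) system
\begin{equation}\label{vpl0}
\pa_{\bar t}F+v_1\pa_{\bar x}F-\pa_{\bar x}\phi\,\pa_{v_1}F=\frac1\varepsilon Q(F,F),\qquad
-\pa_{\bar x}^2\phi=\rho-e^{\phi},\qquad \rho=\int_{\R^3}F\,dv.
\end{equation}
Here $F(\bar t,\bar x,v)\geq0$ with $\bar x\in\R$ and $v\in\R^3$, the parameter $\varepsilon\in(0,1]$ is the Knudsen number, and
\[
Q(F_1,F_2)=\nabla_v\cdot\int_{\R^3}\Phi(v-v_*)\{F_1(v_*)\nabla F_2(v)-F_2(v)\nabla F_1(v_*)\}\,dv_*,\qquad
\Phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
\]
Let $A=\sqrt{8/3}$ be the ion sound speed. In the Gardner-Morikawa variables $t=\delta^{3/2}\bar t$, $x=\delta^{1/2}(\bar x-A\bar t)$, a right-moving wave of small amplitude $\delta$ is expected to follow the Korteweg-de Vries (KdV) equation
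\begin{equation}\label{kdv}
2A\,\pa_t\rho_1+\frac{58}{9}\rho_1\pa_x\rho_1+\pa_x^3\rho_1=0 .
\end{equation}
Duan, Yang and Yu \cite{DYY} proved this with an error $O(\delta^2)$. They assume that the data lie within $O(\delta^2)$ of such a wave, and that
\begin{equation}\label{old}
\delta^{5/2}\lesssim\varepsilon\leq\delta^{3/2}.
\end{equation}
In this paper we determine the long wave behavior without these two assumptions.

Since waves of several speeds will be present, we work in the rest frame. Put
\[
s=\delta^{1/2}\bar t,\qquad y=\delta^{1/2}\bar x,\qquad \kappa=\varepsilon\delta^{1/2},\qquad \nu=\frac\kappa\delta=\varepsilon\delta^{-1/2}.
\]
Then $(t,x)=(\delta s,y-As)$, and \eqref{vpl0} becomes
\begin{equation}\label{vpl}
\CT F:=\pa_sF+v_1\pa_yF-\phi_y\pa_{v_1}F=\frac1\kappa Q(F,F),\qquad -\delta\phi_{yy}=\rho-e^\phi .
\end{equation}
The KdV interval $0\leq t\leq\tau$ is $0\leq s\leq\tau/\delta$. The only information on $\kappa$ that we use is
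\[
0<\kappa\leq\delta^{1/2}.
\]

\subsection{Macro-micro decomposition}
Write $M_{[\rho,u,\theta]}=\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/(2\theta)}$ and $\mu=M_{[1,0,1]}$. The temperature in \cite{DYY} is $3/2$ times ours. Let $\Psi=(1,v,\frac12(|v|^2-3))$ be the vector of collision invariants. A function $h(v)$ is called \emph{microscopic} if $\int\Psi h\,dv=0$. Set
\[
f=F-\mu,\qquad W=(W_0,\dots,W_4)=\int\Psi f\,dv .
\]
For small $W$ there is a unique Maxwellian $M=M_{[\rho,u,\theta]}=\CM(W)$ with the same moments as $F$, and it depends smoothly on $W$. As in \cite{LYY} we decompose
\[
F=M+G,\qquad Q(F,F)=L_MG+Q(G,G),\qquad L_Mh:=Q(M,h)+Q(h,M),
\]
where $G$ is microscopic. The Burnett functions are
\[
\hat\zeta_1=v_1^2-\tfrac13|v|^2,\qquad\hat\zeta_2=v_1v_2,\qquad\hat\zeta_3=v_1v_3,\qquad\hat\zeta_4=\tfrac12v_1(|v|^2-5).
\]
Let $\zeta_b\mu$ be the microscopic solution of $L_\mu(\zeta_b\mu)=\hat\zeta_b\mu$, see Lemma \ref{lem.burnett}. The numbers $\lambda_b=-\int\zeta_b\hat\zeta_b\mu\,dv>0$ are the viscosities ($b=1,2,3$) and the heat conductivity ($b=4$).

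We next define the limiting waves. They are indexed by $j\in\{+,-,0,2,3\}$ and have speeds $c_\pm=\pm A$ and $c_0=c_2=c_3=0$. For $z=(z_0,\dots,z_4)$ define $w=\mathsf Lz$ by
\begin{equation}\label{Ldef}
w_\pm=\tfrac3{16}(2z_0+z_4\pm Az_1),\qquad w_0=\tfrac14z_0-\tfrac38z_4,\qquad w_2=z_2,\qquad w_3=z_3 .
\end{equation}
Then $z_0=w_++w_-+w_0$, $z_1=A(w_+-w_-)$ and $z_4=\frac23(w_++w_-)-2w_0$. Given data $F_0=\mu+\delta g_0$, put
\[
a^\ini=\mathsf L\int\Big(1,v,\frac{|v|^2-3}{3}\Big)g_0\,dv,
\]
and let $a_j(t,x)$ solve the decoupled equations
\begin{equation}\label{kdvb}
\left\{
\begin{aligned}
&\pa_ta_\pm\pm\frac1{2A}\Big(\frac{58}9a_\pm\pa_xa_\pm+\pa_x^3a_\pm\Big)=\nu d_\pm\pa_x^2a_\pm,\\
&\pa_ta_j=\nu d_j\pa_x^2a_j\quad(j=0,2,3),\qquad a|_{t=0}=a^\ini .
\end{aligned}\right.
\end{equation}
Here $d_\pm=\frac12\lambda_1+\frac1{12}\lambda_4$, $d_0=\frac12\lambda_4$, $d_2=\lambda_2$ and $d_3=\lambda_3$. Finally set
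\[
a_j^\sharp(s,y)=a_j(\delta s,y-c_js),\qquad\bar z=\mathsf L^{-1}a^\sharp,\qquad
\overline M=M_{[1+\delta\bar z_0,\ \delta(\bar z_1,\bar z_2,\bar z_3),\ 1+\delta\bar z_4]}.
\]

\subsection{Notation, weights, norms and energy functional}
We write $\pa=\pa_y$, $\vv=(1+|v|^2)^{1/2}$, and $\|\cdot\|$ for the norm of $L^2(\R)$. For $\xi\in\R^3$ let $|\xi|_v^2=\vv^{-3}(|\xi|^2+|v\times\xi|^2)$. For a weight $m(v)>0$ define
\[
|h|_m^2=\int m^2h^2\,dv,\qquad |h|_{\sigma,m}^2=\int m^2\big(|\nabla_vh|_v^2+\vv^{-1}h^2\big)dv,\qquad
|g|_{*,m}=\sup_{|h|_{\sigma,m}\leq1}\Big|\int m^2gh\,dv\Big| .
\]
Double bars denote the $L^2_y$ norms of these quantities. We use the subscript $p$ for the weight $m_p=e^{p|v|^2/2}$, the subscript $\flat$ for $p=1/8$, and the subscript $M$ for the weight $M^{-1/2}$. Thus $p=1/2$ corresponds to $\mu^{-1/2}$. Also $\|h\|_{H^n_p}^2=\sum_{k\leq n}\|\pa^kh\|_p^2$.

Fix an integer $N\geq6$ and $q\in(\frac12,1)$. Put $N_0=N-5$ and $q_k=q-\frac{k}{N+1}(q-\frac12)$, so that $q=q_0>\dots>q_N>\frac12$. For $n\leq N$ let
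\begin{equation}\label{XZ}
\|h\|_{X^n}^2=\sum_{k\leq n}\|\pa^kh\|_{q_k}^2,\qquad
\|h\|_{Z^n}^2=\sum_{k\leq n}\|\pa^kh\|_{\sigma,q_k}^2,\qquad
\|h\|_{Z^n_*}^2=\sum_{k\leq n}\|\pa^kh\|_{*,q_k}^2 .
\end{equation}
By a solution of \eqref{vpl} on $[0,S]$ we mean a distributional solution with $f\in C([0,S];X^N)\cap L^2(0,S;Z^N)$ and $\phi(s)\in H^1$. The energy and the dissipation rate are
\[
\CE=\|W\|_{H^N}^2+\sum_{k\leq N}\|\pa^kG\|_M^2,\qquad\CD=\frac1\kappa\sum_{k\leq N}\|\pa^kG\|_{\sigma,M}^2 .
\]
The constants $c$ and $C$ never depend on $\varepsilon$ or $\delta$.

\subsection{Main results}

\begin{theorem}\label{thm1}
Let $B,\tau>0$. There are $\delta_0,c,C>0$, depending only on $N,q,B,\tau$, with the following property. Let
\[
0<\delta\leq\delta_0,\qquad0<\varepsilon\leq1,\qquad F_0=\mu+\delta g_0\geq0,\qquad\|g_0\|_{H^N_q}\leq B .
\]
Then \eqref{vpl} has a unique solution on $[0,\tau/\delta]$ with data $F_0$. It is nonnegative, and for $0\leq s\leq\tau/\delta$,
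\begin{gather}
\CE(s)+\int_0^s\CD\leq C\delta^2,\label{main1}\\
\|(F-\overline M)(s)\|_{H^{N_0}_{1/2}}+\|(\phi-\delta\bar z_0)(s)\|_{H^{N_0}}
\leq C\delta(\delta+\kappa+\omega)+C\|G(0)\|_{H^{N_0}_{1/2}}\exp\Big(-\frac{cs}{\kappa|\log\delta|}\Big).\label{main2}
\end{gather}
Here
\[
\omega=\delta^{1/2}\sum_{c_j\neq c_l}\|a_j^\ini\|_{H^N}\|a_l^\ini\|_{H^N}\leq C\delta^{1/2}.
\]
If in addition $\|(1+y^2)a^\ini\|_{H^N}\leq B$, then \eqref{main2} holds with $\omega=0$.
\end{theorem}

For a single wave we obtain the exact order of the error in the KdV approximation.

\begin{theorem}\label{thm2}
Let $B,\tau>0$, and let $\rho_1$ solve \eqref{kdv} with data $\rho_1^\ini\in H^N(\R)$, $\rho_1^\ini\neq0$. Evaluate $\rho_1$ at $(t,x)=(\delta s,y-As)$ and put
\[
M^\delta=M_{[1+\delta\rho_1,\ (\delta A\rho_1,0,0),\ 1+\frac23\delta\rho_1]}.
\]
There are $\delta_0,c,C>0$ such that the following holds for all $\delta\in(0,\delta_0]$, all $\varepsilon\in(0,1]$, and all $F_0\geq0$ with $\|F_0-M^\delta|_{t=0}\|_{H^N_q}\leq B\delta^2$. The solution exists for $0\leq t\leq\tau$, and
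\[
{\rm Err}:=\sup_{0\leq t\leq\tau}\Big\{\Big\|\frac{F-M^\delta}{\sqrt\mu}\Big\|_{L^2_xL^2_v}+\|\phi-\delta\rho_1\|_{L^2_x}\Big\}
\]
satisfies
\begin{equation}\label{sharp}
c\,\delta\Big(\delta+\min\Big\{\frac{\varepsilon}{\sqrt\delta},1\Big\}\Big)\leq{\rm Err}\leq C\,\delta\Big(\delta+\min\Big\{\frac{\varepsilon}{\sqrt\delta},1\Big\}\Big).
\end{equation}
The upper bound also holds with $H^{N_0}_x$, and hence with $L^\infty_x$, in place of $L^2_x$.
\end{theorem}

\begin{remark}
By \eqref{sharp}, the KdV limit ${\rm Err}=o(\delta)$ holds if and only if $\varepsilon=o(\delta^{1/2})$. The bound ${\rm Err}=O(\delta^2)$ of \cite{DYY} holds if and only if $\varepsilon=O(\delta^{3/2})$. So the lower restriction in \eqref{old} is not needed, while the upper one is the threshold for that rate but not for convergence. When $\varepsilon=\nu\delta^{1/2}$ with $\nu>0$ fixed, Theorem \ref{thm1} shows that the limit equation is KdV-Burgers, again with an error $O(\delta^2)$ for a single wave.
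\end{remark}

\begin{remark}
In Theorem \ref{thm1} all five fluid modes and the microscopic part may be of size $\delta$ initially, however small $\varepsilon$ is. The price is regularity in space. We use six derivatives in $y$ and none in $v$, whereas \cite{DYY} measure the deviation from a smooth two-term expansion with two derivatives in $(x,v)$. Neither class of data contains the other. The local Maxwellians given as examples in \cite{DYY} are covered by Theorem \ref{thm2} when their profiles lie in $H^N$. We make no claim for $\varepsilon>1$ or for unbounded intervals of the KdV time.
\end{remark}

\subsection{Relevant literature}
At the fluid level, formal derivations of the KdV and Burgers equations can be found in \cite{SuG}. The KdV limit of the Euler-Poisson system was proved by Guo and Pu \cite{GP} and by Lannes, Linares and Saut \cite{LLS}. The splitting of general data into counter-propagating KdV waves is known for water waves and for hyperbolic systems with dispersion \cite{BYC,BCL,SW}. For the Euler-Poisson system, see the account in \cite{LLP}. Duan, Liu and Zhang \cite{DLZ} justified the KdV-Burgers approximation for shock profiles of the Navier-Stokes-Poisson system.

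At the kinetic level, Han-Kwan \cite{HK} derived KdV from the collisionless Vlasov-Poisson system with cold ions. The closest work to ours is \cite{DYY}, and we know of no later extension of the range \eqref{old}. Duan, Li, Yang and Yang \cite{DLYY} treat a different regime, with cold ions and a small collision frequency that is again confined between two powers of the long wave parameter. That regime is not covered here. Euler-Poisson limits of the Vlasov-Poisson-Boltzmann system have been obtained by Hilbert expansion in \cite{GJ} and, for ions, in \cite{LW,YZW}. For the VPL system near Maxwellians we refer to \cite{Guo12,DY}.

\subsection{Ideas of the proof}
In \cite{DYY} the highest derivatives are estimated with the fixed weight $\mu^{-1/2}$. The mismatch between $M$ and $\mu$ is then multiplied by $1/\kappa$, and it has to be absorbed by the fluid viscosity. This ties $\varepsilon$ to $\delta$. We instead use the weight $M^{-1/2}$ and the unknowns
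\[
H_k=\CM'(W)\pa^kW+\pa^kG ,
\]
which differ from $\pa^kf$ by quadratic terms of lower order. The fluid part of $H_k/M$ is exactly a collision invariant. Hence every term carrying $1/\kappa$ is at least quadratic in $G$, and the fluid viscosity is not needed. This parallels the theory of hyperbolic relaxation systems \cite{Yong}. The linear electric term is treated through the Poisson equation, as in \cite{GP,DYY}.

The weight $M^{-1/2}$ produces a cubic growth in $v$. We control it by a second estimate with a stronger Gaussian weight, an idea that goes back to \cite{Caf,LYYZ}. The factor $e^{p\phi}$ and the hierarchy of weights in that estimate are adapted from Guo \cite{Guo12}. The second estimate is not uniform in $\kappa$, but only its dissipation integral is needed.

These bounds give a lifespan of order $1/\delta$. To reach an arbitrary $\tau$, we compare the fluid variables with \eqref{kdvb}, using correctors of the kind found in \cite{BYC,BCL}. The comparison may lose derivatives. By interpolation it still controls the low norm that governs the growth of $\CE$, and this closes the argument.

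Section \ref{sec2} contains the reformulated equations, and Section \ref{sec3} the basic estimates and the local existence. The weighted estimates, the uniform energy estimate and the comparison with \eqref{kdvb} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}. The two theorems are proved in Section \ref{sec7}.

\section{Reformulated system}\label{sec2}

\subsection{Macroscopic and microscopic equations}
Since $Q(\mu,\mu)=Q(M,M)=0$, equation \eqref{vpl} gives
\begin{align}
\CT f&=\kappa^{-1}Q(F,f)+\kappa^{-1}Q(f,\mu)+\phi_y\pa_{v_1}\mu,\label{feq}\\
\CT G&=\kappa^{-1}Q(F,G)+\kappa^{-1}Q(G,M)-\CT M.\label{Geq}
\end{align}
Its moments are
\begin{equation}\label{Weq}
W_s+\pa\int v_1\Psi f\,dv+\phi_y\int F\,\pa_{v_1}\Psi\,dv=0 .
\end{equation}
In terms of $\Pi_b=\int\hat\zeta_bG\,dv$ they take the form
\begin{equation}\label{fluid}
\left\{
\begin{aligned}
&\rho_s+\pa(\rho u_1)=0,\\
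&\rho(\pa_s+u_1\pa)u_1+\pa(\rho\theta)+\rho\phi_y=-\pa\Pi_1,\\
&\rho(\pa_s+u_1\pa)u_b=-\pa\Pi_b\qquad(b=2,3),\\
&\tfrac32\rho(\pa_s+u_1\pa)\theta+\rho\theta\,\pa u_1=-\pa\Pi_4+\textstyle\sum_{b=1}^3u_b\,\pa\Pi_b .
\end{aligned}\right.
\end{equation}

\subsection{Formal KdV-Burgers expansion}
Define
\begin{equation}\label{zdef}
z=(z_0,\dots,z_4)=\delta^{-1}(\log\rho,\ u,\ \log\theta),\qquad w=\mathsf Lz .
\end{equation}
Formally $\phi\approx\delta z_0+\delta^2\pa^2z_0$ and $\Pi_b\approx-\kappa\delta\lambda_b\pa z_b$. This turns \eqref{fluid} into the model system
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\pa_sz_0+\pa z_1+\delta z_1\pa z_0=0,\\
&\pa_sz_1+\pa(2z_0+z_4)+\delta z_1\pa z_1+\delta z_4\pa(z_0+z_4)+\delta\pa^3z_0-\kappa\lambda_1\pa^2z_1=0,\\
&\pa_sz_b+\delta z_1\pa z_b-\kappa\lambda_b\pa^2z_b=0\qquad(b=2,3),\\
&\pa_sz_4+\tfrac23\pa z_1+\delta z_1\pa z_4-\tfrac23\kappa\lambda_4\pa^2z_4=0 .
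\end{aligned}\right.
\end{equation}
The errors are estimated in Lemma \ref{lem.cons}. Let $\CT_i=\pa_s+c_i\pa$. Applying $\mathsf L$ to the left side of \eqref{model} gives expressions of the form
\begin{equation}\label{Ndef}
\mathcal N_i(w)=\CT_iw_i+\delta\sum_{j,l}\alpha_{ijl}w_j\pa w_l+\delta\sum_l\beta_{il}\pa^3w_l-\kappa\sum_ld_{il}\pa^2w_l .
\end{equation}
The quadratic and dispersive terms are $\delta z_1\pa w_i$ for every $i$, together with $\pm\frac\delta{2A}\{z_4\pa(z_0+z_4)+\pa^3z_0\}$ for $i=\pm$. From this and \eqref{Ldef} we read off three properties.
\begin{itemize}
\item[(P1)] $\alpha_{\pm\pm\pm}=\pm(A+\frac1{2A}\cdot\frac23\cdot\frac53)=\pm\frac1{2A}\cdot\frac{58}9$ and $\beta_{\pm\pm}=\pm\frac1{2A}$. If $c_i=0$, then $\alpha_{iii}=\beta_{ii}=0$. For all $i$, $d_{ii}=d_i$.
\item[(P2)] If $l\neq i$ and $c_l=c_i$, then $\alpha_{ijl}=\beta_{il}=d_{il}=0$.
\item[(P3)] If $j\neq l$ and $c_j=c_l$, then $\alpha_{ijl}=0$.
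\end{itemize}
By (P1), system \eqref{kdvb} is equivalent to
\begin{equation}\label{aeq}
\CT_ia_i^\sharp+\delta\alpha_{iii}a_i^\sharp\pa a_i^\sharp+\delta\beta_{ii}\pa^3a_i^\sharp-\kappa d_i\pa^2a_i^\sharp=0 .
\end{equation}

\section{Basic estimates}\label{sec3}

\subsection{Estimates on collision terms}
We quote two facts from \cite{Guo02}; see also \cite{DL,SG}. First, the matrix $\sigma=\Phi*\mu$ satisfies $\sigma\xi\cdot\xi\approx|\xi|_v^2$. Second, $L_\mu$ is symmetric in $L^2(\mu^{-1}dv)$, and $-\int h\,L_\mu h\,\mu^{-1}dv\geq c|h|^2_{\sigma,1/2}$ for microscopic $h$.

The substitution $v\mapsto u+\sqrt\theta\,v$ turns $L_M$ into $\rho\theta^{-3/2}L_\mu$, and it changes $|\xi|_v$ and $\vv$ by bounded factors. So for Maxwellians $M$ near $\mu$,
\begin{equation}\label{gap}
-\int\frac{h\,L_Mh}{M}\,dv\geq c|h|_{\sigma,M}^2\qquad\text{for microscopic }h .
\end{equation}
The next lemma is a variant of estimates in \cite{Guo02,SG}.

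\begin{lemma}\label{lem.Q}
Let $m=m_p$ with $\frac18\leq p<1$, or $m=M^{-1/2}$ with $M$ near $\mu$. Then
\begin{equation}\label{tri}
|Q(g_1,g_2)|_{*,m}\leq C|g_1|_\flat|g_2|_{\sigma,m},\qquad|\pa_{v_1}g|_{*,m}\leq C|\vv^{3/2}g|_m .
\end{equation}
Moreover, if $|\mathsf F-\mu|_\flat$ is sufficiently small, depending on $p$, then
\begin{equation}\label{coer}
-\int Q(\mathsf F,h)\,m_p^2h\,dv\geq c|h|_{\sigma,p}^2-C\int_{|v|\leq C}h^2\,dv .
\end{equation}
\end{lemma}

\begin{proof}
We have $Q(g_1,g_2)=\nabla\cdot(\mathbf A\nabla g_2-\mathbf bg_2)$, where $\mathbf A=\Phi*g_1$ and $\mathbf b=-2(z|z|^{-3})*g_1$. Thus
\[
\int Q(g_1,g_2)m^2h\,dv=-\int m^2(\mathbf A\nabla g_2-\mathbf bg_2)\cdot\xi_h\,dv,\qquad\xi_h=\nabla h+2h\nabla\log m .
\]
Since $|\nabla\log m|_v\leq C\vv^{-1/2}$ and $|\xi|\leq\vv^{3/2}|\xi|_v$,
\[
\int m^2\vv^{-3}|\xi_h|^2dv\leq\int m^2|\xi_h|_v^2\,dv\leq C|h|_{\sigma,m}^2 .
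\]
After an integration by parts, this gives the second bound in \eqref{tri}.

With $z=v-v_*$ we have $\Phi(z)\xi\cdot\xi=|z\times\xi|^2|z|^{-3}$. This is at most $C\langle v_*\rangle^5|\xi|_v^2$ for $|z|\geq1$, and at most $C\langle v_*\rangle^3|z|^{-1}|\xi|_v^2$ for $|z|\leq1$. As $|z|^{-1}\in L^2_{\rm loc}$, the Cauchy-Schwarz inequality gives $|\mathbf A\xi\cdot\xi'|\leq C|g_1|_\flat|\xi|_v|\xi'|_v$.

The same splitting gives $|\mathbf b|\leq C\vv^{-2}|g_1|_\flat+\vv^{-3}b'$. Here $|b'|_{L^3}\leq C|g_1|_\flat$ by Young's inequality, because $|z|^{-2}\in L^{6/5}_{\rm loc}$. By the Sobolev inequality, $|\vv^{-3/2}mg_2|_{L^6}\leq C|g_2|_{\sigma,m}$. Hence $|\vv^{3/2}\mathbf b\,g_2|_m\leq C|g_1|_\flat|g_2|_{\sigma,m}$, and \eqref{tri} follows.

Finally, $Q(\mu,h)=\nabla\cdot(\sigma(\nabla h+vh))$ and $\nabla\cdot(\sigma v)=8\pi\mu$. With $k=m_ph$ we obtain
\[
-\int Q(\mu,h)m_p^2h\,dv=\int\big\{\sigma\nabla k\cdot\nabla k+p(1-p)(\sigma v\cdot v)k^2-4\pi\mu k^2\big\}dv .
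\]
Since $\sigma v\cdot v\approx|v|^2\vv^{-3}$, this proves \eqref{coer} for $\mathsf F=\mu$. The general case follows from \eqref{tri}.
\end{proof}

The following lemma is an $L^2$ version of the decay estimate in \cite[Lemma 6.1]{DY}.

\begin{lemma}\label{lem.burnett}
The functions $\zeta_b$ are well defined, and $|\zeta_b\mu|_{\sigma,p}<\infty$ for every $p<1$. We have $\lambda_b>0$ and $\int\zeta_b\hat\zeta_{b'}\mu\,dv=0$ for $b\neq b'$. Moreover,
\begin{equation}\label{zetab}
\int(\vv|\zeta_b|+|\nabla\zeta_b|)|h|\,dv\leq C|h|_\flat,\qquad\Big|\int\zeta_bQ(g_1,g_2)\,dv\Big|\leq C|g_1|_\flat|g_2|_{\sigma,\flat}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\hat\zeta_b\mu$ is microscopic. By \eqref{gap}, \eqref{tri} and the Lax-Milgram theorem there is a unique microscopic $h=\zeta_b\mu$ with $|h|_{\sigma,1/2}<\infty$ and $L_\mu h=\hat\zeta_b\mu$. Also $\lambda_b>0$ by \eqref{gap}. The orthogonality holds because the $\hat\zeta_b$ have different parities under the coordinate reflections.

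Let $\frac12<p<1$. By \eqref{coer} there is a large multiple $\chi$ of the indicator of a large ball such that $\chi-Q(\mu,\cdot)$ is coercive for both weights $m_{1/2}$ and $m_p$. The right side of
\[
\chi h-Q(\mu,h)=\chi h+Q(h,\mu)-\hat\zeta_b\mu
\]
has finite norm $|\cdot|_{*,p}$. Existence for the weight $m_p$ and uniqueness for the weight $m_{1/2}$ give $|h|_{\sigma,p}<\infty$. Taking $p=15/16$ and using \eqref{tri} yields \eqref{zetab}.
\end{proof}

\subsection{Estimates on the potential}
Let $\|\rho-1\|_{H^N}$ be small, independently of $\delta\in(0,1]$. Write the Poisson equation as
\[
(1-\delta\pa^2)\phi=\rho-1-(e^\phi-1-\phi).
\]
The contraction principle gives a solution $\phi\in H^{N+2}$, which is unique in $H^1$ by monotonicity. The function $\phi$, its time derivative, and the difference of two potentials all solve equations of the form $(1-\delta\pa^2)\varphi=n+b\varphi$ with $\|b\|_{H^N}$ small. For such an equation the Fourier transform gives
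\begin{equation}\label{ell}
\|\varphi\|_{H^k}+\delta^{1/2}\|\varphi_y\|_{H^k}+\delta\|\varphi_{yy}\|_{H^k}\leq C\|n\|_{H^k},\qquad0\leq k\leq N .
\end{equation}
We shall use \eqref{ell} with $(\varphi,n)=(\phi,\rho-1)$, $(\phi_s,\rho_s)$ and $(\phi-\phi',\rho-\rho')$.

\subsection{A linear problem and local existence}
In the next lemma, the spaces \eqref{XZ} may be built on any exponents $1>q_0>\dots>q_N\geq\frac18$.

\begin{lemma}\label{lem.lin}
There is $\eta_0>0$, independent of $\kappa$, with the following property. Suppose that on $[0,S]$
\[
\|\mathsf F-\mu\|_{H^N_\flat}\leq\eta_0,\qquad|\varphi|\leq1,\qquad\varphi_s\in L^\infty_{s,y},\qquad\varphi_y\in L^\infty_sH^N .
\]
Let $0\leq n\leq N$, $h(0)\in X^n$ and $\mathsf S\in L^2_sZ^n_*$. Then the equation
\begin{equation}\label{lin}
\pa_sh+v_1\pa_yh-\varphi_y\pa_{v_1}h=\kappa^{-1}Q(\mathsf F,h)+\mathsf S
\end{equation}
has a unique solution in $L^2_s(X^n\cap Z^n)$, and this solution is continuous with values in $X^n$. The quantity $E_n=\sum_{k\leq n}\|e^{q_k\varphi}\pa^kh\|_{q_k}^2\approx\|h\|_{X^n}^2$ satisfies
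\begin{equation}\label{linest}
\frac{dE_n}{ds}+\frac c\kappa\|h\|_{Z^n}^2\leq C\big(\|\varphi_s\|_{L^\infty}+\kappa\|\varphi_y\|_{H^N}^2\big)E_n+\frac C\kappa\|h\|_{H^n_\flat}^2+C\kappa\|\mathsf S\|_{Z^n_*}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $n=0$, and multiply \eqref{lin} by $e^{q_0(|v|^2+2\varphi)}h$. The operator $v_1\pa_y-\varphi_y\pa_{v_1}$ annihilates $|v|^2+2\varphi$, so \eqref{coer} gives \eqref{linest}. The same computation on test functions gives existence by the theorem of J.-L. Lions, as in \cite{Deg}.

To justify the computation for a solution in $L^2_s(X^0\cap Z^0)$, multiply it by a smooth cutoff $\chi_R=\chi((|v|^2+2\varphi)/R^2)$ and mollify in $y$. The cutoff commutes with $v_1\pa_y-\varphi_y\pa_{v_1}$. It satisfies $|\nabla_v\chi_R|\leq CR^{-2}|v|$, $|\nabla_v\chi_R|_v\leq CR^{-2}\vv^{-1/2}$ and $|\pa_s\chi_R|\leq CR^{-2}|\varphi_s|$. Hence the commutators vanish as $R\to\infty$. This also gives uniqueness and continuity in time.

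For $1\leq k\leq n$, the function $\pa^kh$ solves \eqref{lin} with the source
\[
\pa^k\mathsf S+\sum_{j=1}^k\binom kj\big\{\kappa^{-1}Q(\pa^j\mathsf F,\pa^{k-j}h)+\pa^j\varphi_y\,\pa_{v_1}\pa^{k-j}h\big\}.
\]
We put the coefficient in $L^\infty_y$ if $j<N$, and we put $h$ in $L^\infty_y$ if $j=N$. By \eqref{tri} and the strict decrease of the $q_k$, the sum has norm $\|\cdot\|_{*,q_k}$ at most
\[
C\kappa^{-1}\eta_0\|h\|_{Z^{k-1}}+C\|\varphi_y\|_{H^N}\|h\|_{X^{k-1}} .
\]
Regularity follows by induction with difference quotients. Summing the estimates for $\pa^kh$ and taking $\eta_0$ small gives \eqref{linest}.
\end{proof}

\begin{proposition}\label{prop.loc}
There is $\eta_1>0$, independent of $\kappa,\delta\in(0,1]$, and there is $S_0=S_0(\kappa,\delta)>0$, such that the following holds. If $F_0\geq0$, $F_0-\mu\in X^N$ and $\|F_0-\mu\|_{H^N_{1/4}}\leq\eta_1$, then \eqref{vpl} has a unique solution on $[0,S_0]$, and $F\geq0$.
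\end{proposition}

\begin{proof}
Let $\hat X^N,\hat Z^N$ be the spaces \eqref{XZ} built on exponents $\frac14=p_0>\dots>p_N=\frac18$. Set $f^0=0$. Given $F^n=\mu+f^n$ with potential $\phi^n$, let $f^{n+1}$ solve \eqref{lin} with data $F_0-\mu$ and
\[
\mathsf F=F^n,\qquad\varphi=\phi^n,\qquad\mathsf S=\kappa^{-1}Q(f^n,\mu)+\phi^n_y\pa_{v_1}\mu .
\]
Each iterate satisfies $\rho^n_s=-\pa\int v_1f^ndv$, so \eqref{ell} controls $\phi^n_s$. For small $S_0(\kappa,\delta)$, induction and \eqref{linest} give
\[
\sup_{[0,S_0]}\|f^n\|_{\hat X^N}^2+\kappa^{-1}\int_0^{S_0}\|f^n\|_{\hat Z^N}^2\leq C\eta_1^2 .
\]
The difference $d^n=f^{n+1}-f^n$ solves \eqref{lin} with zero data and with the source
\[
\kappa^{-1}Q(d^{n-1},F^n)+(\phi^n-\phi^{n-1})_y\pa_{v_1}F^n .
\]
Lemma \ref{lem.lin} without derivatives and with the weight $m_{1/8}$ yields
\[
\sup_{[0,S_0]}\|d^n\|_\flat^2\leq Ce^{C_{\kappa,\delta}S_0}(\eta_1^2+C_{\kappa,\delta}S_0)\sup_{[0,S_0]}\|d^{n-1}\|_\flat^2 .
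\]
So the iteration converges when $\eta_1$ and $S_0$ are small. The same difference estimate gives uniqueness.

The limit solves \eqref{feq}, which we regard as the linear equation \eqref{lin} with known coefficients and source. Lemma \ref{lem.lin} with the original exponents $q_k$ shows that $f\in C_sX^N\cap L^2_sZ^N$.

Finally, $F_-=\max\{-F,0\}$ belongs to $L^2_s(X^0\cap Z^0)$, since $\mu\leq|f|$ where $F<0$. Testing \eqref{vpl} with $e^{q(|v|^2+2\phi)}F_-$ and using \eqref{coer} gives $\frac d{ds}\|e^{q\phi}F_-\|_q^2\leq C_\kappa\|e^{q\phi}F_-\|_q^2$. Hence $F_-=0$.
\end{proof}

\subsection{A priori assumption}
From now on the data are as in Theorem \ref{thm1}. In Sections \ref{sec4}--\ref{sec6} we consider a solution on $[0,S]$, $S\leq\tau/\delta$, such that
\begin{equation}\label{apriori}
\CE(s)+\int_0^s\CD\leq K^2\delta^2,\qquad0\leq s\leq S .
\end{equation}
The constant $K\geq1$ will be fixed in Section \ref{sec7}, and $\delta$ is small depending on $K$. Constants $C_K$ may depend on $K$. Constants $c$ and $C$ do not.

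Since $M$ is close to $\mu$, for each fixed $b$ we have
\begin{equation}\label{weights}
\vv^bm_{1/4}\leq CM^{-1/2},\qquad\vv^bM^{-1/2}\leq Cm_{q_N}.
\end{equation}
The derivatives of $\CM$ are polynomials in $v$ times $\CM$, so they are bounded in all the velocity norms that we use. Put
\[
\Lambda=\|f\|_{H^{N-1}_\flat},\qquad\gamma=\delta^{-1}(\kappa\CD)^{1/2}.
\]
Then \eqref{Weq}, \eqref{ell} and \eqref{weights} give
\begin{gather}
\|f\|_{H^N_{1/4}}+\|\phi\|_{H^N}+\delta^{1/2}\|\phi_y\|_{H^N}+\|(W_s,\phi_s,\delta\phi_{syy})\|_{H^{N-1}}\leq C\CE^{1/2}\leq CK\delta,\label{high}\\
\|(W,\phi)\|_{H^{N-1}}+\|(W_s,\phi_s)\|_{H^{N-2}}\leq C\Lambda,\qquad\Lambda\leq C\|W\|_{H^{N-1}}+C\delta\gamma,\label{low}\\
\sum_{k\leq N}\big(\|\pa^kG\|_\flat+\|\pa^kG\|_{\sigma,\flat}\big)\leq C\delta\gamma,\qquad\int_0^S\gamma^2\leq K^2\kappa,\qquad\delta\int_0^S\gamma\leq C_K\sqrt{\kappa\delta}.\label{gamma}
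\end{gather}

We also need the expansion of $\CT M=M\,\CT\log M$. The functions $\pa_s\log M$ and $\pa_{v_1}\log M$ are collision invariants, and
\[
v_1\pa\log M=v_1\Big\{\pa\log\rho-\frac32\pa\log\theta+\frac{(v-u)\cdot\pa u}\theta+\frac{|v-u|^2}{2\theta}\pa\log\theta\Big\}.
\]
With $z$ as in \eqref{zdef}, it follows that
\begin{equation}\label{TM}
\CT M=\delta\mu\sum_{b=1}^4\hat\zeta_b\,\pa z_b+\mu\psi+\mathsf e,\qquad\|\mathsf e\|_{H^{N-1}_q}\leq C_K\delta^2,\qquad\|\CT M\|_{H^{N-1}_q}\leq C_K\delta,
\end{equation}
where $\psi(s,y,\cdot)$ is a collision invariant.

\section{Weighted energy estimates}\label{sec4}

\begin{lemma}\label{lem.w}
Under \eqref{apriori},
\begin{equation}\label{west}
\int_0^S\|f\|_{Z^N}^2\leq C_K\delta,\qquad
\sup_{[0,S]}\|G\|_{X^{N-1}}^2+\frac1\kappa\int_0^S\|G\|_{Z^{N-1}}^2\leq C_K\delta(\delta+\kappa).
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem.lin} with $\mathsf F=F$ and $\varphi=\phi$. By \eqref{high} the coefficient of $E_n$ in \eqref{linest} is at most $C_K\delta$. So the Gronwall factor on $[0,S]$ is at most $C_K$.

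For equation \eqref{feq} and $n=N$, the last two terms of \eqref{linest} are at most $C_K(\kappa^{-1}\delta^2+\kappa\delta)$. This is at most $C_K\kappa^{-1}\delta^2$, because $\kappa^2\leq\delta$. Hence $\kappa^{-1}\int_0^S\|f\|_{Z^N}^2\leq C_K(\delta^2+\kappa^{-1}\delta)$, which is the first bound.

For equation \eqref{Geq} and $n=N-1$, those terms are at most $C\CD+C_K\kappa\delta^2$, by \eqref{tri}, \eqref{gamma} and \eqref{TM}. Their integral is at most $C_K(\delta^2+\kappa\delta)$. Since $\|G(0)\|_{X^{N-1}}\leq C\delta$, the second bound follows.
\end{proof}

Set $\CZ=\|f\|_{Z^N}$ and $\widetilde\CD=\CD+\delta\kappa^{-1}\|G\|_{Z^0}^2$. Then
\begin{equation}\label{ZD}
\int_0^S\CZ^2\leq C_K\delta,\qquad\int_0^S\widetilde\CD\leq C_K\delta^2 .
\end{equation}
We have $\|W\|_{H^N}\leq C\CZ$ and $|\pa(1/M)|\leq C_K\delta\vv^2/M$. So \eqref{weights} and the one-dimensional Sobolev inequality give, for fixed $b$ and $k\leq N$,
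\begin{equation}\label{sob}
\|\vv^b\pa^kG\|_M\leq C\CZ,\qquad\sup_y|G|_{\sigma,M}^2\leq C\kappa\CD+C_K\delta\|\vv G\|_{\sigma,M}^2\leq C_K\kappa\widetilde\CD .
\end{equation}

\section{Space derivative estimates}\label{sec5}
This section contains the main estimate. The constant in the exponent below does not depend on $K$.

\begin{lemma}\label{lem.main}
Under \eqref{apriori}, for $0\leq s\leq S$,
\begin{equation}\label{Eest}
\CE(s)+\int_0^s\CD\leq\big(C\delta^2+C_K\delta^{9/4}\big)\exp\Big(C\int_0^s\Lambda\Big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The unknowns.} For $0\leq k\leq N$ put
\[
H_k=\CM'(W)\pa^kW+\pa^kG=\pa^kf-R_k,\qquad R_k=\pa^k(M-\mu)-\CM'(W)\pa^kW .
\]
The function $\CM'(W)\pa^kW$ is $M$ times a collision invariant, and its moments are $\pa^kW$. The function $\pa^kG$ is microscopic. The two are therefore orthogonal in $L^2(M^{-1}dv)$, and
\[
\|H_k\|_M^2\approx\|\pa^kW\|^2+\|\pa^kG\|_M^2 .
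\]
Differentiating \eqref{vpl} gives
\begin{equation}\label{Heq}
\CT H_k=\kappa^{-1}\pa^kQ(F,F)+\pa^k\phi_y\,\pa_{v_1}M+I_k+J_k .
\end{equation}
Here $I_0=-\CT R_0+\phi_y\pa_{v_1}(\mu-M)$ and $J_0=0$, while for $k\geq1$
\[
I_k=-\CT R_k+\sum_{1\leq j<k}\binom kj\pa^j\phi_y\,\pa_{v_1}\pa^{k-j}M,\qquad
J_k=\sum_{1\leq j\leq k}\binom kj\pa^j\phi_y\,\pa_{v_1}\pa^{k-j}G .
\]
We use the identity
\begin{equation}\label{id}
\frac12\frac d{ds}\|H_k\|_M^2=\iint\frac{H_k\,\CT H_k}M\,dvdy+\frac12\iint H_k^2\,\CT\Big(\frac1M\Big)dvdy .
\end{equation}
It is justified as in Lemma \ref{lem.lin}, in view of \eqref{weights}.

\emph{Step 2. The cubic growth.} By \eqref{low}, $|\CT(1/M)|\leq C\Lambda\vv^3/M$. By \eqref{sob},
\[
\|\vv^{3/2}\pa^kG\|_M^2\leq\|\vv^{-1/2}\pa^kG\|_M\|\vv^{7/2}\pa^kG\|_M\leq C(\kappa\CD)^{1/2}\CZ .
\]
So the last term of \eqref{id} is at most $C\Lambda\CE+C_K\delta(\kappa\CD)^{1/2}\CZ$.

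\emph{Step 3. The collision term.} Since $\pa^kQ(F,F)$ is orthogonal to the collision invariants,
\[
\iint\frac{H_k\,\pa^kQ(F,F)}M\,dvdy=\iint\frac{\pa^kG\,\pa^kQ(F,F)}M\,dvdy .
\]
We expand
\[
\pa^kQ(F,F)=L_M\pa^kG+\sum_{j=1}^k\binom kj\big\{Q(\pa^jM,\pa^{k-j}G)+Q(\pa^{k-j}G,\pa^jM)\big\}+\sum_{j=0}^k\binom kjQ(\pa^jG,\pa^{k-j}G).
\]
For the first term we use \eqref{gap}, and for the others \eqref{tri}. If $j<N$, the norms $|\pa^jM|_\flat$, $|\pa^jM|_{\sigma,M}$ and $|\pa^jG|_\flat$ that occur are at most $C_K\delta$ in $L^\infty_y$. If $j=N$, they are at most $C_K\delta$ in $L^2_y$, and the remaining factor $G$ is bounded in $L^\infty_y$ by \eqref{sob}. Hence
\[
\frac1\kappa\iint\frac{H_k\,\pa^kQ(F,F)}M\,dvdy\leq-\frac c\kappa\|\pa^kG\|_{\sigma,M}^2+C_K\delta\widetilde\CD .
\]

\emph{Step 4. The terms $I_k$ and $J_k$.} We have $R_1=0$. For $k\geq2$, the chain rule shows that $R_k$ is a sum of terms
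\[
\CM^{(r)}(W)(\pa^{k_1}W,\dots,\pa^{k_r}W),\qquad r\geq2,\quad k_i\geq1,\quad\textstyle\sum k_i=k .
\]
So each term of $I_k$, $k\geq1$, is a polynomial in $v$ times $M$, multiplied by at least two derivatives of $(W,\phi)$. These derivatives have order at most $k$ each and total order $k+1$, and at most one differentiation is in $s$. We bound the highest one in $L^2$ by \eqref{high}. The others have order at most $(N+1)/2\leq N-2$, so they are bounded in $L^\infty$ by \eqref{low}. For $k=0$ we use
\[
\pa_{s,y}R_0=-\CM''(W)(W,\pa_{s,y}W),\qquad|\pa_{v_1}R_0|_M+|\pa_{v_1}(M-\mu)|_M\leq C|W| .
\]
In all cases $\|I_k\|_M\leq C\Lambda\CE^{1/2}$.

For $J_k$ we use $|\vv^{-3/2}\pa_{v_1}g|_M\leq|g|_{\sigma,M}$, the bound $\|\phi_y\|_{H^N}\leq C_K\delta^{1/2}$, and \eqref{sob}. As in Step 3, we put $G$ in $L^\infty_y$ when $j=N$. This gives
\[
\Big|\iint\frac{H_kJ_k}M\,dvdy\Big|\leq C_K\delta^{1/2}(\kappa\widetilde\CD)^{1/2}\|\vv^{3/2}H_k\|_M\leq C_K\delta^{1/2}(\kappa\widetilde\CD)^{1/2}\CZ .
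\]

\emph{Step 5. The linear electric term.} Let $\varphi=\pa^k\phi$, $n=\pa^kW_0$ and $\mathsf j=\pa^kW_1$. The continuity and Poisson equations give
\[
n_s+\mathsf j_y=0,\qquad n=e^\phi\varphi-\delta\varphi_{yy}+\Gamma,\qquad\Gamma=\pa^k(e^\phi-1)-e^\phi\varphi .
\]
Counting derivatives as in Step 4 shows that $\|(\Gamma,\Gamma_s,\Gamma_y)\|\leq C\Lambda\CE^{1/2}$. Since $\pa_{v_1}M=-\theta^{-1}(v_1-u_1)M$,
\[
\iint\frac{H_k\,\varphi_y\,\pa_{v_1}M}M\,dvdy=-\int\frac{\varphi_y}\theta(\mathsf j-u_1n)\,dy
=\int\Big(\frac1\theta\Big)_y\varphi\,\mathsf j\,dy+\int\frac{u_1}\theta\varphi_yn\,dy-\int\frac{\varphi\,n_s}\theta\,dy .
\]
The first integral on the right is $O(\Lambda\CE)$. So is the second one, because it equals
\[
-\frac12\int\Big(\frac{u_1e^\phi}\theta\Big)_y\varphi^2dy+\frac\delta2\int\Big(\frac{u_1}\theta\Big)_y\varphi_y^2\,dy-\int\varphi\Big(\frac{u_1\Gamma}\theta\Big)_ydy .
\]
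For the third one we find
\[
-\int\frac{\varphi\,n_s}\theta\,dy=-\frac12\frac d{ds}\int\frac{e^\phi\varphi^2+\delta\varphi_y^2}\theta\,dy-\delta\int\Big(\frac1\theta\Big)_y\varphi\,\varphi_{sy}\,dy+O(\Lambda\CE).
\]
By \eqref{high}, $\delta\|\varphi_{sy}\|\leq C\CE^{1/2}$. So the middle term is also $O(\Lambda\CE)$.

\emph{Step 6. Conclusion.} By Step 1 and \eqref{high},
\[
\widetilde\CE:=\sum_{k\leq N}\Big\{\|H_k\|_M^2+\int\frac{e^\phi|\pa^k\phi|^2+\delta|\pa^k\phi_y|^2}\theta\,dy\Big\}\approx\CE .
\]
Steps 2--5 give
\[
\frac{d\widetilde\CE}{ds}+c\CD\leq C\Lambda\widetilde\CE+C_K\delta\widetilde\CD+C_K\delta^{1/2}(\kappa\widetilde\CD)^{1/2}\CZ .
\]
By \eqref{ZD}, the integral of the last two terms is at most $C_K\delta^2(\delta+\kappa^{1/2})\leq C_K\delta^{9/4}$. Since $\CE(0)\leq C\delta^2$, Gronwall's inequality proves \eqref{Eest}.
\end{proof}

\section{Estimates on the fluid waves}\label{sec6}

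\subsection{The profiles}
Each equation in \eqref{kdvb} has the form
\[
\mathsf Pa:=a_t+\alpha aa_x+\beta a_{xxx}-\nu da_{xx}=0 .
\]
Bounds that are uniform for small viscosity are known, see \cite{BS,GW}. We need them for all $\nu\geq0$.

\begin{lemma}\label{lem.prof}
If $\|a^\ini\|_{H^N}\leq CB$, then for every $\nu\geq0$ and every $j$ the solution of \eqref{kdvb} is global, and
\begin{equation}\label{prof}
\sup_{0\leq t\leq\tau}\|a_j\|_{H^N}^2+\nu\int_0^\tau\|\pa_xa_j\|_{H^N}^2dt\leq C\|a_j^\ini\|_{H^N}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Local existence is classical \cite{BS,Kato}, and the heat equation is trivial. After rescaling we may therefore assume $\alpha=\beta=d=1$. First, $\|a\|^2+2\nu\int_0^t\|a_x\|^2$ is constant. Next, the functionals
\[
\mathsf H_1=\int\Big(a_x^2-\frac13a^3\Big)dx,\qquad\mathsf H_2=\int\Big(a_{xx}^2-\frac53aa_x^2+\frac5{36}a^4\Big)dx
\]
are conserved by the KdV flow \cite{BS}. By the Gagliardo-Nirenberg inequality,
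\[
\mathsf H_1'=-2\nu\|a_{xx}\|^2+2\nu\int aa_x^2\,dx\leq C\nu\|a_x\|^2 ,
\]
so $\|a\|_{H^1}\leq C$. Then
\[
\mathsf H_2'=-2\nu\|a_{xxx}\|^2-\nu\int\Big(\frac{10}3aa_xa_{xxx}+\frac53a^2a_x^2\Big)dx\leq C\nu\|a_x\|^2 ,
\]
so $\|a\|_{H^2}\leq C$. Finally, $\frac d{dt}\|a\|_{H^N}^2+2\nu\|a_x\|_{H^N}^2\leq C\|a_x\|_{L^\infty}\|a\|_{H^N}^2$ gives \eqref{prof}.
\end{proof}

The interaction of waves with different speeds is measured by
\[
\CI=\delta\sum_{c_j\neq c_l}\int_0^{\tau/\delta}\|a_j^\sharp\,\pa a_l^\sharp\|_{H^{N_0}}\,ds .
\]

\begin{lemma}\label{lem.int}
We have $\CI\leq C\omega$. If $\|(1+y^2)a^\ini\|_{H^N}\leq B$, then $\CI\leq C\delta$.
\end{lemma}

\begin{proof}
Write Duhamel's formula for $\pa_x^ka_j$ with respect to the heat semigroup. This semigroup is dominated by the Hardy-Littlewood maximal function. So for $k\leq N-3$, \eqref{prof} gives
\[
\Big\|\sup_{t\leq\tau}|\pa_x^ka_j|\Big\|\leq C\|\pa_x^ka_j^\ini\|+C\int_0^\tau\|\pa_x^k(\alpha a_j\pa_xa_j+\beta\pa_x^3a_j)\|\,dt\leq C\|a_j^\ini\|_{H^N}.
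\]
If $c_j\neq c_l$, the change of variables $(s,y)\mapsto(y-c_js,y-c_ls)$ now shows that
\[
\int_0^{\tau/\delta}\|a_j^\sharp\,\pa a_l^\sharp\|_{H^{N_0}}^2ds\leq C\|a_j^\ini\|_{H^N}^2\|a_l^\ini\|_{H^N}^2 .
\]
The Cauchy-Schwarz inequality in $s$ gives $\CI\leq C\omega$.

For the second claim let $a=a_j$, $b=xa$ and $\tilde b=x^2a$. Regarding $\mathsf P$ as a linear operator with coefficient $a$, we have
\[
\mathsf Pb=\alpha a^2+3\beta a_{xx}-2\nu da_x,\qquad
\mathsf P\tilde b=2\alpha ab+6\beta(b_{xx}-a_x)-4\nu db_x+2\nu da .
\]
We perform energy estimates, which are justified by truncating the weights as in \cite{Kato}. The terms $\nu a_x$ and $\nu b_x$ are integrated by parts and absorbed with the help of the dissipation. The first equation gives $\|b\|_{H^{N-2}}^2\leq C(1+\nu t)$. The second one then gives
\[
\frac d{dt}\|\tilde b\|_{H^{N-4}}^2\leq C\|\tilde b\|_{H^{N-4}}^2+C(1+\nu)(1+\nu t)+C\nu\|\tilde b\|_{H^{N-4}},
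\]
so that $\|\tilde b\|_{H^{N-4}}\leq C(1+\nu t)$. Now $\nu t=\kappa s$, and $s^2\leq C(y-c_js)^2+C(y-c_ls)^2$. Therefore
\[
\|a_j^\sharp\,\pa a_l^\sharp\|_{H^{N_0}}\leq C\frac{1+\kappa s}{1+s^2}.
\]
The integral over $[0,\tau/\delta]$ is at most $C(1+\kappa|\log\delta|)\leq C$.
\end{proof}

\subsection{Errors in the model system}
We return to a solution satisfying \eqref{apriori}. With $w$ as in \eqref{zdef}, \eqref{high} gives $\|w\|_{H^N}+\|w_s\|_{H^{N-1}}\leq C_K$. Put
\[
\varrho(s)=\delta(\delta+\kappa+\gamma(s)),\qquad\text{so that}\qquad\int_0^S\varrho\leq C_K(\delta+\kappa)
\]
by \eqref{gamma}. We write $O_n(h)$ for a function whose $H^n$ norm at time $s$ is at most $C_Kh(s)$.

\begin{lemma}\label{lem.cons}
Under \eqref{apriori} we have $\CT_iw_i=O_{N-3}(\delta+\gamma)$ and
\begin{equation}\label{weq}
\mathcal N_i(w)=\kappa\CT_i\pa Y_i+\kappa\pa^2Y_i'+O_{N_0}(\varrho),\qquad Y_i,Y_i'=O_N(\min\{1,\gamma\}).
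\end{equation}
\end{lemma}

\begin{proof}
The Poisson equation can be written as $\phi=\log\rho+\log(1+\delta\phi_{yy}/\rho)$. Hence
\begin{equation}\label{phiexp}
\phi=\delta z_0+O_{N-2}(\delta^2),\qquad\phi=\delta z_0+\delta^2\pa^2z_0+O_{N-4}(\delta^3).
\end{equation}
Also $\Pi_b=O_N(\delta\gamma)$ and $\rho^{-1}\pa(\rho\theta)=\delta e^{\delta z_4}\pa(z_0+z_4)$. Divide the equations \eqref{fluid} by $\delta\rho$, and the last one by $\frac32\delta\rho\theta$ instead. The first expansion in \eqref{phiexp} gives $\CT_iw_i=O_{N-3}(\delta+\gamma)$. The second one shows that \eqref{model} holds up to $O_{N_0}(\varrho)$, provided that each $-\kappa\lambda_b\pa^2z_b$ is replaced by $\delta^{-1}\pa\Pi_b$.

It remains to expand $\Pi_b$. We write \eqref{Geq} as
\begin{equation}\label{Geq2}
L_\mu G=\kappa\CT M+\kappa\CT G-Q(f,G)-Q(G,M-\mu)
\end{equation}
and integrate against $\zeta_b$. By symmetry, $\int\zeta_bL_\mu G\,dv=\Pi_b$. Set $\Xi_b=\delta^{-1}\int\zeta_bG\,dv$ and $\Xi_b'=\delta^{-1}\int v_1\zeta_bG\,dv$. Using \eqref{TM}, \eqref{gamma} and Lemma \ref{lem.burnett}, we get
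\[
\delta^{-1}\Pi_b=-\kappa\lambda_b\pa z_b+\kappa\pa_s\Xi_b+\kappa\pa\Xi_b'+O_{N-1}(\varrho),\qquad\Xi_b,\Xi_b'=O_N(\min\{1,\gamma\}).
\]
Applying $\mathsf L$ and writing $\pa_s=\CT_i-c_i\pa$, we obtain \eqref{weq}. The functions $Y_i$ and $Y_i'$ are linear combinations of the $\Xi_b$ and $\Xi_b'$.
\end{proof}

\subsection{Decoupling of the waves}

\begin{lemma}\label{lem.dec}
Under \eqref{apriori}, $\displaystyle\sup_{[0,S]}\|w-a^\sharp\|_{H^{N_0}}\leq C_K(\delta+\kappa+\CI)$.
\end{lemma}

\begin{proof}
In this proof we write $a$ for $a^\sharp$. Let $r=w-a$ and $V_i=\sum_j\alpha_{iji}w_j$, and consider the operator
\[
\mathsf D_i=\CT_i+\delta V_i\pa+\delta\beta_{ii}\pa^3-\kappa d_i\pa^2 .
\]
Subtract \eqref{aeq} from \eqref{weq}, and use $w_j\pa w_l=w_j\pa r_l+r_j\pa a_l+a_j\pa a_l$ together with (P1)--(P3). The result is
\begin{equation}\label{req}
\begin{aligned}
\mathsf D_ir_i={}&\kappa\CT_i\pa Y_i-\sum_{l:\,c_l\neq c_i}\Big\{\delta\beta_{il}\pa^3w_l-\kappa d_{il}\pa^2w_l+\delta\alpha_{ill}a_l\pa a_l+\delta\sum_j\alpha_{ijl}w_j\pa r_l\Big\}\\
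&+\kappa\pa^2Y_i'-\delta\sum_{j,l}\alpha_{ijl}r_j\pa a_l-\delta\sum_{c_j\neq c_l}\alpha_{ijl}a_j\pa a_l+O_{N_0}(\varrho).
\end{aligned}
\end{equation}
We remove the first line of the right side by the corrector
\[
\Theta_i=-\kappa\pa Y_i+\sum_{l:\,c_l\neq c_i}\frac1{c_i-c_l}\Big\{\delta\beta_{il}\pa^2w_l-\kappa d_{il}\pa w_l+\frac\delta2\alpha_{ill}a_l^2+\delta\sum_j\alpha_{ijl}w_jr_l\Big\}.
\]
It satisfies
\begin{equation}\label{Theta}
\|\Theta\|_{H^{N-2}}\leq C_K(\delta+\kappa),\qquad\|\pa\Theta\|_{H^{N_0}}\leq C_K\big(\delta+\gamma+\kappa\|\pa^2w\|_{H^{N_0}}\big).
\end{equation}
Since $\CT_i=\CT_l+(c_i-c_l)\pa$, the sum of $\CT_i\Theta_i$ and the first line of the right side of \eqref{req} equals
\[
\sum_{l:\,c_l\neq c_i}\frac1{c_i-c_l}\Big\{\delta\beta_{il}\pa^2\CT_lw_l-\kappa d_{il}\pa\CT_lw_l+\delta\alpha_{ill}a_l\CT_la_l+\delta\sum_j\alpha_{ijl}\big(w_j\CT_lr_l+r_l\CT_iw_j\big)\Big\}.
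\]
Here $\CT_lw_l=O_{N-3}(\delta+\gamma)$, $\CT_la_l=O_{N-3}(\delta+\kappa)$ and $\CT_iw_j=O_{N-1}(1)$. Recall that $H^{N_0}$ is an algebra. So, apart from $\kappa d_{il}\pa\CT_lw_l$, every term is $O_{N_0}(\varrho+\delta\|r\|_{H^{N_0}})$. By \eqref{Theta}, $\delta V_i\pa\Theta_i+\delta\beta_{ii}\pa^3\Theta_i=O_{N_0}(\varrho)$.

Consequently $P=r+\Theta$ satisfies $\mathsf D_iP_i=S_i+\pa S_i'$, where
\[
S_i'=\kappa\pa Y_i'-\kappa d_i\pa\Theta_i-\kappa\sum_{l:\,c_l\neq c_i}\frac{d_{il}}{c_i-c_l}\CT_lw_l .
\]
In the rest of the proof all norms are those of $H^{N_0}$. We have
\[
\|S_i\|\leq C_K(\delta\|P\|+\varrho)+C\delta\sum_{c_j\neq c_l}\|a_j\pa a_l\|,\qquad
\|S_i'\|\leq C_K\kappa\big(\delta+\gamma+\kappa\|\pa^2w\|\big).
\]
The dispersive term in $\mathsf D_i$ is skew-symmetric, and $V_i=O_N(1)$. So the $H^{N_0}$ energy estimate gives
\[
\frac d{ds}\|P\|^2+c\kappa\|\pa P\|^2\leq C_K\delta\|P\|^2+C\sum_i\|S_i\|\|P\|+C_K\big(\kappa\delta^2+\kappa\gamma^2+\kappa^3\|\pa^2w\|^2\big).
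\]
For the last term we write $w=a+P-\Theta$. We use $\|\pa^2P\|^2\leq\|\pa P\|\|\pa^3P\|\leq C_K\|\pa P\|$, \eqref{Theta} and $\kappa^2\leq\delta$ to get
\[
C_K\kappa^3\|\pa^2w\|^2\leq c\kappa\|\pa P\|^2+C_K\kappa^3\big(\|\pa^2a\|^2+\delta\big).
\]
By \eqref{prof}, $\kappa\int_0^S\|\pa^2a\|^2ds\leq C$. Together with \eqref{gamma}, this gives
\[
\int_0^S\big\{\kappa\delta^2+\kappa\gamma^2+\kappa^3(\|\pa^2a\|^2+\delta)\big\}ds\leq C_K(\delta+\kappa)^2 .
\]
Finally, $w(0)=a^\ini+O_N(\delta)$, so $\|P(0)\|\leq C_K(\delta+\kappa)$. Gronwall's inequality yields $\sup\|P\|\leq C_K(\delta+\kappa+\CI)$, and the lemma follows from \eqref{Theta}.
\end{proof}

\section{Long-time existence and KdV limit}\label{sec7}

\subsection{Long-time existence}
Assume \eqref{apriori}. Lemmas \ref{lem.int} and \ref{lem.dec} give $\|w-a^\sharp\|_{H^{N-5}}\leq C_K\delta^{1/2}$, and we also have $\|w-a^\sharp\|_{H^N}\leq C_K$. By interpolation,
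\[
\|w-a^\sharp\|_{H^{N-1}}\leq C_K\delta^{1/10}\leq1
\]
for $\delta\leq\delta_0(K)$. With \eqref{prof} this gives $\|W\|_{H^{N-1}}\leq C\delta$, where $C$ does not depend on $K$. By \eqref{low} and \eqref{gamma},
\[
\int_0^S\Lambda\leq C\tau+C_K\sqrt{\kappa\delta}\leq C\tau+1 .
\]
Lemma \ref{lem.main} then shows that, for $\delta\leq\delta_0(K)$,
\[
\CE(s)+\int_0^s\CD\leq C_1\delta^2\qquad\text{on }[0,S],
\]
with $C_1\geq1$ depending only on $N,q,B,\tau$. We may assume that $\CE(0)\leq C_1\delta^2$. We now fix $K^2=2C_1$.

As long as \eqref{apriori} holds, $\|f\|_{H^N_{1/4}}\leq CK\delta\leq\eta_1$. So Proposition \ref{prop.loc} extends the solution by a time that depends only on $(\kappa,\delta)$. Since $\CE$ is continuous in $s$, the continuity argument gives a unique nonnegative solution on $[0,\tau/\delta]$ satisfying \eqref{main1}. From now on we write $C$ for $C_K$.

\subsection{The initial layer}
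As in \cite{DYY}, we subtract a Chapman-Enskog term from $G$. Let
\[
\overline G=\kappa\delta\mu\sum_{b=1}^4\zeta_b\,\pa z_b,\qquad\widetilde G=G-\overline G .
\]
Both functions are microscopic. By \eqref{Geq2} and \eqref{TM},
\[
(\pa_s+v_1\pa)\widetilde G=\kappa^{-1}\big\{L_\mu\widetilde G+Q(f,\widetilde G)+Q(\widetilde G,M-\mu)\big\}-\mu\psi+\mathsf S,
\]
where
\[
\mathsf S=\phi_y\pa_{v_1}G-\mathsf e-(\pa_s+v_1\pa)\overline G+\kappa^{-1}\big\{Q(f,\overline G)+Q(\overline G,M-\mu)\big\}.
\]
By \eqref{west}, $\|G\|_{X^{N_0}}\leq C(\delta+\kappa)$. So Lemmas \ref{lem.Q} and \ref{lem.burnett} give $\|\pa^k\mathsf S\|_{*,1/2}\leq C\delta(\delta+\kappa)$ for $k\leq N_0$.

We differentiate $k\leq N_0$ times and test with $\pa^k\widetilde G/\mu$. The term $\mu\psi$ drops out. The two bilinear terms in $\widetilde G$ carry a factor $C\delta$ and are absorbed by \eqref{gap}. With
\[
E=\|\widetilde G\|^2_{H^{N_0}_{1/2}},\qquad D=\sum_{k\leq N_0}\|\pa^k\widetilde G\|_{\sigma,1/2}^2,
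\]
we obtain
\[
E'+c\kappa^{-1}D\leq C\kappa\delta^2(\delta+\kappa)^2 .
\]
Splitting the velocity integral at $\vv=\ell:=|\log\delta|$ gives
\[
E\leq\ell D+Ce^{-(q_N-1/2)\ell^2}\|\widetilde G\|_{X^{N_0}}^2\leq\ell D+C\delta^4 .
\]
Since $\kappa^2\ell\leq1$, it follows that $E(s)\leq E(0)e^{-cs/(\kappa\ell)}+C\delta^2(\delta+\kappa)^2$. As $\|\overline G\|_{H^{N_0}_{1/2}}\leq C\kappa\delta$, we conclude that
\[
\|G(s)\|_{H^{N_0}_{1/2}}\leq C\|G(0)\|_{H^{N_0}_{1/2}}e^{-cs/(\kappa\ell)}+C\delta(\delta+\kappa).
\]
On the other hand, Lemma \ref{lem.dec} and \eqref{phiexp} give
\[
\|M-\overline M\|_{H^{N_0}_{1/2}}+\|\phi-\delta\bar z_0\|_{H^{N_0}}\leq C\delta(\delta+\kappa+\CI).
\]
These two bounds and Lemma \ref{lem.int} prove \eqref{main2}. This completes the proof of Theorem \ref{thm1}.\qed

\subsection{KdV limit}
We now prove Theorem \ref{thm2}. The data satisfy the hypotheses of Theorem \ref{thm1}, with a larger $B$. Moreover,
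\[
\|a_+^\ini-\rho_1^\ini\|_{H^N}+\sum_{j\neq+}\|a_j^\ini\|_{H^N}\leq C\delta,\qquad\|G(0)\|_{H^{N_0}_{1/2}}\leq C\delta^2 .
\]
In particular $\omega\leq C\delta$, and $\|a_j\|_{H^N}\leq C\delta$ for $j\neq+$ by \eqref{prof}. Put $\nu_*=\min\{\nu,1\}$. Since $\kappa=\nu\delta$ and $\kappa\leq\delta^{1/2}$, we have $\kappa\leq\delta^{1/2}\nu_*$.

\emph{The upper bound.} The energy estimate for the difference of \eqref{kdvb} and \eqref{kdv} gives $\|a_+-\rho_1\|_{H^{N_0}}\leq C(\delta+\nu)$. By \eqref{prof} this norm is also at most $C$. Together with \eqref{main2}, this proves the upper bound in \eqref{sharp}, in $H^{N_0}_x$.

\emph{The lower bound due to viscosity.} For small $\delta$ we have $\|\pa_xa_+^\ini\|\geq c$, and \eqref{kdvb} gives $\|\pa_t\pa_xa_+\|\leq C(1+\nu)$. So $\|\pa_xa_+\|\geq c/2$ on a time interval of length at least $c'/(1+\nu)$. Therefore
\[
\|a_+^\ini\|^2-\|a_+(\tau)\|^2=2\nu d_+\int_0^\tau\|\pa_xa_+\|^2dt\geq c\nu_* .
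\]
The KdV flow conserves the $L^2$ norm, so $\|\rho_1(\tau)\|\geq\|a_+^\ini\|-C\delta$. Hence $\|\rho_1(\tau)-a_+(\tau)\|\geq c\nu_*-C\delta$. By \eqref{main2} and $\kappa\leq\delta^{1/2}\nu_*$, for small $\delta$,
\begin{equation}\label{lb1}
{\rm Err}\geq c\delta\nu_*-C\delta^2 .
\end{equation}

\emph{The lower bound due to the Poisson equation.} At $t=0$ let $\varphi=\phi-\delta\rho_1$ and $n=\rho-1-\delta\rho_1$. Then $\|\varphi\|+\|n\|\leq C\,{\rm Err}$. The Poisson equation gives
\[
\delta^2\Big(\pa_x^2\rho_1-\frac12\rho_1^2\Big)=\varphi-\delta\pa_x^2\varphi-n+O\big(\delta|\varphi|+\delta^3|\rho_1|\big).
\]
The function $\pa_x^2\rho_1^\ini-\frac12(\rho_1^\ini)^2$ is not zero. Otherwise $\rho_1^\ini$ would be convex and would tend to zero at infinity, so it would vanish. Taking $H^{-2}$ norms, we obtain for small $\delta$
\begin{equation}\label{lb2}
{\rm Err}\geq c\delta^2 .
\end{equation}
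Adding a large multiple of \eqref{lb2} to \eqref{lb1} gives the lower bound in \eqref{sharp}. This completes the proof of Theorem \ref{thm2}.\qed

\end{document}
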